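\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat*{\section}{\bfseries}
\titleformat*{\subsection}{\small\bfseries}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of weak pattern convergence for convex non-differentiable regularizers}
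\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lasso, Elastic Net, Generalized Lasso and SLOPE produce estimates with exact zeros or ties. For linear regression with a fixed number of regressors and a penalty of order $\sqrt n$, Hejn\'y, Wallin, Bogdan and Kos showed that the law of the rescaled estimation error converges on every convex set, so that these patterns have a limiting distribution. We give a short, self-contained proof of their theorem. With probability tending to one, the rescaled error solves the limiting optimization problem exactly, once the score is shifted by a term that vanishes in probability. The scores whose solution falls in a given convex set form a fixed finite union of convex sets, and the portmanteau theorem finishes the proof. No argmin theorem and no notion of set convergence is needed. The argument also shows that the convergence is uniform over convex sets, and it allows the tuning parameters to vary with $n$.
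\end{abstract}

\section{Introduction}

Suppose that $n$ responses follow the linear model $y=X\beta^0+\varepsilon$ with a fixed number $p$ of regressors, and that $\beta^0\in\R^p$ is estimated by
\begin{equation}\label{estimator}
\hat\beta_n=\argmin_{\beta\in\R^p}\ \frac12\Vert y-X\beta\Vert^2+\sqrt n\,f(\beta),
\end{equation}
where $\Vert\cdot\Vert$ is the Euclidean norm. The penalties of interest are
\begin{equation}\label{penalty}
f(x)=\max_{i\in\mathcal S}\,\langle v_i,x\rangle+g(x),
\end{equation}
with finitely many vectors $v_i\in\R^p$ and a convex, continuously differentiable $g:\R^p\to\R$. This class contains Lasso, Elastic Net, Generalized Lasso and SLOPE. The \textit{pattern} of a point $x$ is the set
\[
I(x)=\argmax_{i\in\mathcal S}\,\langle v_i,x\rangle ,
\]
and $\mathfrak P=I(\R^p)$ denotes the finite collection of patterns. For Lasso, $I(x)$ carries the same information as the sign vector of $x$.

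Knight and Fu \cite{KF} found the weak limit $\hat u$ of the Lasso error $\hat u_n=\sqrt n(\hat\beta_n-\beta^0)$. Weak convergence does not determine the limiting law of the signs, because $\hat u$ can put positive mass exactly where the sign function jumps. Hejn\'y, Wallin, Bogdan and Kos \cite{HWBK} therefore studied the following property.

\begin{definition}
The convergence of $\hat u_n$ to $\hat u$ holds \textit{weakly in pattern} if $\PP[I(\hat u_n)=\pp]\to\PP[I(\hat u)=\pp]$ for each $\pp\in\mathfrak P$.
\end{definition}

Their main result, Theorem 3.3 in \cite{HWBK}, states that $\PP[\hat u_n\in\K]\to\PP[\hat u\in\K]$ for every convex set $\K$, which includes this property. Its proof develops an argument given for SLOPE in \cite{HWB23}. Weak convergence of $\hat u_n$ is first obtained from an argmin theorem. After truncation, the optimality conditions turn the event $\{\hat u_n\in\K\}$ into events that the score lies in sets depending on $n$. One lemma shows that the subdifferentials converge in the Hausdorff distance, and another extends the portmanteau theorem to moving convex sets. A later paper \cite{HWB25} treats patterns under general loss functions, using an argmin theorem, a Skorokhod representation and a Lipschitz bound on a remainder process.

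Here we keep the set fixed and move the score. Write $\hat u=T(W)$, where $W$ is the limiting Gaussian score and $T$ is the solution map of the limiting problem. We exhibit random vectors $Z_n\overset{d}{\to}W$ such that
\[
\hat u_n=T(Z_n)\quad\text{with probability tending to one.}
\]
Since $T^{-1}(\K)$ is a finite union of convex sets, the ordinary portmanteau theorem applies. Weak convergence of $\hat u_n$ comes out as a consequence and is never used as an input.

Both ingredients have precedents. Treating the solution of a perturbed problem as a solution of the linearized problem with a perturbed right-hand side is Robinson's device \cite{Rob}; see King and Rockafellar \cite{KR} for generalized equations in asymptotic statistics. Preimages of sets under the Lasso map are described in \cite{TT,LSST,ES}. Closest to our argument is Section 3.1 of Perry, Panigrahi and Witten \cite{PPW}, on post-selection inference. They express the selection of a given support as the event that a score plus an $o_P(1)$ term lies in a finite union of convex sets, and we claim no priority for this mechanism. Their setting has parameters of order $n^{-1/2}$, bounded subgradients and third moments, and the finite-union property is a hypothesis, which they verify for Lasso. Our contribution is to show that the exact identity above holds at every $\beta^0$ and for every penalty (\ref{penalty}), and that it yields the whole theorem of \cite{HWBK}.

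That theorem is Theorem~\ref{main} below. The law of the pattern of $\hat\beta_n$ follows in Corollary~\ref{pattern of estimator}. Corollary~\ref{uniform} and Proposition~\ref{varying} are extensions on which the main proof does not depend. Appendix~\ref{appendix} recalls why a convex set has a null boundary.

\section{Optimality conditions for the quadratic loss}\label{setting}

We work under the assumptions of \cite{HWBK}. The rows of $X$ are i.i.d.\ and centered, with positive definite covariance matrix $C$. The errors are i.i.d., centered and independent of $X$, with finite variance $\sigma^2>0$.\footnote{Positivity is implicit in \cite{HWBK}, whose proof needs a density for $W$. It cannot be dropped. For $\sigma=0$, $p=1$, $f=|\cdot|$, $\beta^0=1$ and a Gaussian design, $\hat u_n=-1/C_n$ with probability tending to one, while $\hat u=-1/C$. Convergence then fails on $\K=\{-1/C\}$.} The Gram matrix and the score obey the law of large numbers and the central limit theorem:
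\begin{equation}\label{limits}
C_n:=\frac1nX^TX\overset{P}{\longrightarrow}C,\qquad
W_n:=\frac1{\sqrt n}X^T\varepsilon\overset{d}{\longrightarrow}W\sim\mathcal N(0,\sigma^2C).
\end{equation}
The event $\{C_n\succ0\}$ has probability tending to one, and on it (\ref{estimator}) has a unique solution. Off this event, $\hat\beta_n$ may be defined in any measurable way.

For $\pp\subset\mathcal S$, let $F_\pp=\con\{v_i:i\in\pp\}$, where $\con$ denotes the convex hull. We use the textbook formula for the subdifferential of a finite maximum \cite[Exercise 8.31]{RW}, which for any function of the form (\ref{penalty}) reads
\begin{equation}\label{subdifferential}
\partial f(x)=\nabla g(x)+F_{I(x)}.
\end{equation}
We also use monotonicity: $\langle s-s',x-x'\rangle\ge0$ for $s\in\partial f(x)$ and $s'\in\partial f(x')$, as one sees by adding the two subgradient inequalities. On $\{C_n\succ0\}$, the optimality condition for (\ref{estimator}) is $X^T(y-X\hat\beta_n)\in\sqrt n\,\partial f(\hat\beta_n)$, that is,
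\begin{equation}\label{KKT n}
W_n-C_n\hat u_n\in\partial f(\hat\beta_n)=\nabla g(\hat\beta_n)+F_{I(\hat\beta_n)}.
\end{equation}

\section{Pattern and Score}

\subsection{Limiting problem}

As in \cite{HWBK}, the \textit{limiting pattern} of a direction $u$ is $I_{\beta^0}(u)=\argmax_{i\in I(\beta^0)}\langle v_i,u\rangle$. There is an $r>0$ such that
\begin{equation}\label{local}
I(\beta^0+tu)=I_{\beta^0}(u)\qquad\text{whenever }t>0\text{ and }\Vert tu\Vert<r.
\end{equation}
Indeed, by continuity the finitely many indices outside $I(\beta^0)$ remain non-maximal in some ball around $\beta^0$, while all indices in $I(\beta^0)$ share the same value of $\langle v_i,\beta^0\rangle$. The sets
\[
R_\pp=\{u\in\R^p:I_{\beta^0}(u)=\pp\},\qquad \pp\in\mathfrak P,
\]
some of which may be empty, therefore partition $\R^p$. Both $R_\pp$ and $I^{-1}(\pp)$ are convex, since they are defined by linear equations and strict linear inequalities.

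By (\ref{local}), the directional derivative of $f$ at $\beta^0$ is
\[
f'(\beta^0;u)=\max_{i\in I(\beta^0)}\langle v_i,u\rangle+\langle\nabla g(\beta^0),u\rangle .
\]
As a function of $u$, this is again of the form (\ref{penalty}), with pattern map $I_{\beta^0}$. Define
\[
T(z)=\argmin_{u\in\R^p}\ \frac12u^TCu-u^Tz+f'(\beta^0;u),\qquad \hat u=T(W).
\]
The objective is strongly convex, so the minimizer exists and is unique. By (\ref{subdifferential}), it is characterized by\footnote{Together with monotonicity, this gives $\lambda_{\min}(C)\Vert T(z)-T(z')\Vert\le\Vert z-z'\Vert$. In particular, $T$ is Borel measurable.}
\begin{equation}\label{KKT}
T(z)=u\iff z\in Cu+\nabla g(\beta^0)+F_{I_{\beta^0}(u)}.
\end{equation}

\subsection{Convergence on convex sets}

\begin{theorem}[Theorem 3.3 in \cite{HWBK}]\label{main}
Let $f$ be of the form \textup{(\ref{penalty})}, and let the assumptions of Section~\ref{setting} hold. If $\K\subset\R^p$ is convex, then
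\[
\PP[\hat u_n\in\K]\xrightarrow[n\to\infty]{}\PP[\hat u\in\K].
\]
Consequently, $\hat u_n\to\hat u$ both in distribution and weakly in pattern, where the pattern map may be that of any penalty of the form \textup{(\ref{penalty})}.
\end{theorem}

\begin{proof}
Fix $s\in\partial f(\beta^0)$. On $\{C_n\succ0\}$, monotonicity and (\ref{KKT n}) give $\langle W_n-C_n\hat u_n-s,\hat u_n\rangle\ge0$, so that $\lambda_{\min}(C_n)\Vert\hat u_n\Vert\le\Vert W_n-s\Vert$. Hence $\hat u_n=O_P(1)$ and $\hat\beta_n\overset{P}{\to}\beta^0$. By (\ref{limits}), continuity of $\nabla g$ and Slutsky's lemma,
\[
Z_n:=W_n+(C-C_n)\hat u_n+\nabla g(\beta^0)-\nabla g(\hat\beta_n)\overset{d}{\longrightarrow}W.
\]
The event $E_n=\{C_n\succ0,\ \Vert\hat\beta_n-\beta^0\Vert<r\}$ has probability tending to one. On it, $I(\hat\beta_n)=I_{\beta^0}(\hat u_n)$ by (\ref{local}), so (\ref{KKT n}) becomes $Z_n\in C\hat u_n+\nabla g(\beta^0)+F_{I_{\beta^0}(\hat u_n)}$. By (\ref{KKT}), this says that
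\begin{equation}\label{identity}
\hat u_n=T(Z_n)\qquad\text{on }E_n.
\end{equation}
Again by (\ref{KKT}),
\begin{equation}\label{preimage}
T^{-1}(\K)=\bigcup_{\pp\in\mathfrak P}\Big(C(\K\cap R_\pp)+\nabla g(\beta^0)+F_\pp\Big).
\end{equation}
This is a finite union of convex sets, so its boundary has Lebesgue measure zero (Appendix~\ref{appendix}). Since $W$ has a density, the portmanteau theorem yields\footnote{A convex set need not be Borel, and the argument covers this case too. With $B=T^{-1}(\K)$, the set $\{\hat u_n\in\K\}$ lies between the events $E_n\cap\{Z_n\in B^\circ\}$ and $E_n^c\cup\{Z_n\in\overline B\}$. The portmanteau inequalities for the open set $B^\circ$ and the closed set $\overline B$ show that its inner and outer probabilities both tend to $\PP[W\in B^\circ]=\PP[W\in\overline B]$.}
\[
\PP[\hat u_n\in\K]=\PP[Z_n\in T^{-1}(\K)]+o(1)\longrightarrow\PP[W\in T^{-1}(\K)]=\PP[\hat u\in\K].
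\]
For the last assertion, take $\K=\prod_j(-\infty,a_j]$ and $\K$ a level set of the pattern map, respectively.
\end{proof}

\subsection{Consequences}

We first recover Corollary 3.4 of \cite{HWBK}, which concerns the pattern of the estimator itself.

\begin{corollary}\label{pattern of estimator}
Each $\pp\in\mathfrak P$ satisfies
\[
\PP[I(\hat\beta_n)=\pp]\longrightarrow\PP[I_{\beta^0}(\hat u)=\pp]=\PP\big[W\in CR_\pp+\nabla g(\beta^0)+F_\pp\big].
\]
The convergence, without the last formula, also holds for the pattern map of any other penalty of the form \textup{(\ref{penalty})}.
\end{corollary}

\begin{proof}
For any such pattern map, (\ref{local}) and consistency give $I(\hat\beta_n)=I_{\beta^0}(\hat u_n)$ with probability tending to one. Apply Theorem~\ref{main} to the convex set $\{u:I_{\beta^0}(u)=\pp\}$. The last formula follows from (\ref{KKT}).
\end{proof}

For $\pp=I(\beta^0)$, the set $R_\pp$ is the linear space $U=\{v_i-v_j:i,j\in I(\beta^0)\}^\perp$. The probability of recovering the true pattern thus tends to $\PP[W\in CU+\partial f(\beta^0)]$, in agreement with \cite{HWBK}.

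The number of pieces in (\ref{preimage}) is bounded independently of $\K$, which makes the convergence uniform. Only here do we use a theorem of Ranga Rao \cite{Rao}: if $Z_n\overset{d}{\to}W$ in $\R^p$ and $W$ has a density, then $\Delta_n:=\sup_B|\PP[Z_n\in B]-\PP[W\in B]|\to0$, where $B$ ranges over the convex Borel sets.

\begin{corollary}\label{uniform}
The convergence in Theorem~\ref{main} is uniform over convex Borel sets $\K$.
\end{corollary}

\begin{proof}
The pieces in (\ref{preimage}) are the sets $T^{-1}(\K\cap R_\pp)$, so they are disjoint, convex and Borel. By (\ref{identity}), $|\PP[\hat u_n\in\K]-\PP[\hat u\in\K]|\le\PP[E_n^c]+|\mathfrak P|\,\Delta_n$.
\end{proof}

\begin{remark}\label{what is used}
The regression model entered the proofs only through (\ref{KKT n}) and the limits $C_n\overset{P}{\to}C\succ0$ and $W_n\overset{d}{\to}W$, where $W$ has a density. Deterministic designs, dependent observations and non-Gaussian limits are covered whenever these conditions hold.
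\end{remark}

\subsection{Varying penalties}

Theorem 2.1 of \cite{HWBK} allows small Lipschitz perturbations of the penalty in the statement on convergence in distribution. Such perturbations can also be moved into the score.

\begin{proposition}\label{varying}
Replace $f$ in \textup{(\ref{estimator})} by a convex function $f+\rho_n$, where $\rho_n$ is $c_n$-Lipschitz and $c_n\to0$. Then Theorem~\ref{main} and Corollaries~\ref{pattern of estimator} and~\ref{uniform} remain valid, with the same limit $\hat u$.
\end{proposition}

\begin{proof}
Work on $\{C_n\succ0\}$. We have $\rho_n(\beta)\le\rho_n(\hat\beta_n)+c_n\Vert\beta-\hat\beta_n\Vert$, with equality at $\hat\beta_n$. Hence $\hat\beta_n$ also minimizes the convex function
\[
\beta\mapsto\frac12\Vert y-X\beta\Vert^2+\sqrt n\,\big(f(\beta)+c_n\Vert\beta-\hat\beta_n\Vert\big).
\]
By the sum rule for subdifferentials, $W_n+e_n-C_n\hat u_n\in\partial f(\hat\beta_n)$ for some $e_n$ with $\Vert e_n\Vert\le c_n$. Choose the shortest such $e_n$. It is measurable, being the projection of the origin onto a random translate of one of the finitely many polytopes $F_\pp$. Put $e_n=0$ when $C_n$ is singular. Then (\ref{KKT n}) holds with $W_n+e_n\overset{d}{\to}W$ in place of $W_n$, and Remark~\ref{what is used} applies.
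\end{proof}

\section{Examples}

\begin{example}[Lasso and Elastic Net]
Let $f(x)=\lambda\Vert x\Vert_1+\gamma\Vert x\Vert^2/2$ with $\lambda>0$ and $\gamma\ge0$, and let $C$ be the identity. Then
\[
T(z)_j=\begin{cases}
z_j-\lambda\sgn(\beta^0_j)-\gamma\beta^0_j,&\beta^0_j\ne0,\\
\sgn(z_j)\,(|z_j|-\lambda)_+,&\beta^0_j=0.
\end{cases}
\]
Although $C_n$ need not be diagonal, on $E_n$ the null coordinates of $\hat u_n$ are exactly those of $Z_n$ after soft thresholding. For $\beta^0_j=0$, the choice $\K=\{u:u_j=0\}$ gives $\PP[\hat\beta_{n,j}=0]\to\PP[|W_j|\le\lambda]$.
\end{example}

\begin{example}[SLOPE]
For $\lambda_1\ge\dots\ge\lambda_p\ge0$, put $J_\lambda(x)=\langle\lambda,|x|_{(\cdot)}\rangle$, where $|x|_{(\cdot)}$ lists the absolute values of the coordinates in decreasing order. This is (\ref{penalty}) with $g=0$ and with the signed permutations of $\lambda$ as the $v_i$. Suppose that the penalty term in (\ref{estimator}) is $J_{\lambda^n}$, where $\lambda^n/\sqrt n\to\lambda$. The map $x\mapsto|x|_{(\cdot)}$ is $1$-Lipschitz, so Proposition~\ref{varying} applies with $f=J_\lambda$ and $c_n=\Vert\lambda^n/\sqrt n-\lambda\Vert$. The limit $\lambda$ may have ties and zeros.
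\end{example}

\begin{example}[Maximum norm]
The partition in (\ref{preimage}) uses the level sets of $I_{\beta^0}$. The arXiv version of \cite{HWBK} uses those of $I$, on which the subdifferential of $f'(\beta^0;\cdot)$ is not always constant. For instance, let $f=\Vert\cdot\Vert_\infty$ on $\R^3$ and $\beta^0=(1,1,0)$, so that $f'(\beta^0;u)=\max\{u_1,u_2\}$. The directions $(1,0,2)$ and $(0,1,2)$ have the same pattern $I$, but the gradients of $f'(\beta^0;\cdot)$ there are $(1,0,0)$ and $(0,1,0)$. This affects only the choice of partition, not the statement of the theorem.
\end{example}

\section{Discussion}

Near $\beta^0$, the finite-sample optimality condition differs from the limiting one through the random Gram matrix and the variation of $\nabla g$. If these differences are attached to the set of scores leading to $\K$, that set becomes random and depends on $n$, and a theory of set convergence is needed. Evaluated at the minimizer, they are a single $o_P(1)$ vector, which Slutsky's lemma removes.

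The polyhedral form of the penalty was used twice: it makes (\ref{local}) exact, and it makes the union (\ref{preimage}) finite. Some restriction of this kind is necessary, since convergence of signs fails for the convex penalty $\max\{x_1^2,x_2\}$, as shown in the appendix of \cite{HWBK}.

\appendix
\section{Appendix}\label{appendix}
\subsection{Boundaries of convex sets}

We recall the classical proof that the boundary of a convex set $B\subset\R^p$ has Lebesgue measure zero. The same then holds for a finite union of convex sets, whose boundary is contained in the union of their boundaries.

\begin{proof}
If $B$ has empty interior, then $\overline B$ lies in a hyperplane. Otherwise, translate $B$ so that $0\in B^\circ$. By convexity, $t\overline B\subset B^\circ$ for $0<t<1$. Hence $t^p\vol(\overline B\cap D)\le\vol(B^\circ\cap D)$ for every ball $D$ centered at the origin. Letting $t\uparrow1$ gives $\vol\big((\overline B\setminus B^\circ)\cap D\big)=0$, and the radius of $D$ is arbitrary.
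\end{proof}

\end{document}
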